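\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short proof of the bare simulation theorem for the minimization of some distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bare simulation method of Broniatowski and Stummer recovers the minimum of a $\varphi$-divergence over a constraint set from the exponential decay rate of a hitting probability. We give a self-contained one-page proof of the underlying limit theorem. The lower bound comes from a one-line induction on $E[e^{-\eta S_n^2}]$, where $S_n$ is a random walk. It needs no change of measure, law of large numbers, subadditivity or duality theorem. The theorem as printed turns out to be true exactly for the generators $\varphi$ with open effective domain, and for these we prove it as printed. For every other generator we give a counterexample, and prove the theorem under the boundary condition on which the original argument relies. The companion theorem on the probability simplex is settled as well.
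\end{abstract}

\begin{IEEEkeywords}
$\varphi$-divergences, bare simulation, Cram\'er's theorem, large deviations, Gaussian test function.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{his} paper gives an elementary proof of the main theorem of Broniatowski \& Stummer \cite[Theorem 8]{BS}.\footnote{Numbering refers to the version of \cite{BS} dated 2 November 2022.} Suppose that a divergence generator $\varphi$ is the Fenchel-Legendre transform of the cumulant generating function of a random variable $W$. Split $n$ independent copies of $W$ into $K$ blocks with sizes asymptotically proportional to a probability vector $\bP$, and let $\bxi_n$ be the vector of block sums divided by $n$. The theorem asserts that the probability of $\{\bxi_n\in\Omega\}$ decays at the exponential rate $\inf_{\bQ\in\Omega}D_\varphi(\bQ,\bP)$, for every sufficiently regular $\Omega\subset\R^K$. A constrained minimization thus becomes a counting problem.

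\vspace{0.2cm}\noindent
The difficulty lies in bounding this probability from below, and we outline the three steps by which we do so. Let $S_n$ be a random walk whose steps are distributed as $Y:=W-t$, so that $\inf_z E[e^{zY}]=e^{-\varphi(t)}$, and let $0<r<e^{-\varphi(t)}$. The \textit{first step} is to note, by Fatou's lemma, that $E[e^{zY-\eta Y^2}]\ge r$ for some $\eta>0$ and all $z$. The \textit{second step} is to expand a square: wherever the walk currently stands, say at $s$,
\[
E\big[e^{-\eta(s+Y)^2}\big]\;=\;e^{-\eta s^2}\,E\big[e^{(-2\eta s)Y-\eta Y^2}\big]\;\ge\; r\,e^{-\eta s^2}.
\]
Hence $E[e^{-\eta S_n^2}]\ge r^n$. The \textit{third step} is to observe that the event $\{|S_n|\ge\varepsilon n\}$ contributes at most $e^{-\eta\varepsilon^2n^2}$ to this expectation, which is negligible against $r^n$. No optimal $z$ has to be found, and none need exist.

\vspace{0.2cm}\noindent
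Let us compare this with the earlier routes, all of which prove or adapt the theorem of Cram\'er \cite{Cra} and Chernoff \cite{Che}. The proof in \cite[Appendix A]{BS} follows Dembo \& Zeitouni \cite[Theorem 2.2.30, Corollary 6.1.6]{DZ}. It treats the block sizes by exponential equivalence, and sketches the lower bound by tilting and the law of large numbers. A tilted law with the required mean can fail to exist (e.g.\ for power divergences of order $\gamma>2$ and negative means), so a complete proof on these lines needs a further approximation. The entropy method of Yu \cite{Yu} uses the law of large numbers together with a duality theorem for information projections. The shortest complete proof of Cram\'er's theorem known to us is that of Cerf \& Petit \cite{CP}, which builds on Lanford's subadditivity argument \cite{Lan}. It establishes a dual identity by truncation and Fubini's theorem, proves existence and concavity of the limit by a block decomposition, and inverts the duality in three cases. This gives the rate for half-lines, which for the present purpose must still be localized to small intervals. The three steps above replace all of this and give the local estimate directly.

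Several of our ingredients are classical. The upper bound is Chernoff's inequality with a finite covering, as in \cite{DZ}, arranged so that the block sizes need no separate treatment. The first step above is a variant of the compactness argument which removes the truncation in the proof of \cite[Theorem 2.2.3]{DZ}. Controlling a sum by expanding its square one step at a time is familiar from Blackwell's approachability theorem \cite{Bla}, and exponential test functions underlie the Hamilton-Jacobi approach to large deviations \cite{FK}. The passage from the simplex to a cone is taken from \cite[Appendix B]{BS}. What we have not seen elsewhere is the derivation of Cram\'er's lower bound from the displayed inequality.

\vspace{0.2cm}\noindent
The statements in \cite{BS} also need a correction: as printed, Theorem 8 fails for the Kullback-Leibler divergence and a closed disc in $\R^2$. Accordingly, our goals are:
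\begin{itemize}
\item to prove \cite[Theorem 8]{BS} as printed for every generator for which it is true, and for all other generators under the condition used in its original proof;
\item to do the same for its version on the probability simplex, \cite[Theorem 12]{BS};
\item to show by counterexamples that the two classes of generators cannot be enlarged.
\end{itemize}
Section \ref{sec:dist} fixes the setting and Section \ref{sec:corner} states the key estimate. Sections \ref{sec:det} and \ref{sec:stoch} treat the deterministic and the statistical problem, and Section \ref{sec:cases} goes through the solved cases of \cite{BS}. The entire proof of the main theorem is Appendix \ref{app:A}. The simplex version and the counterexamples are proved in Appendices \ref{app:B} and \ref{app:C}. No result of \cite{BS} or of large deviation theory is used.

\section{Directed distances}\label{sec:dist}

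\begin{definition}
A \textit{generator} is a lower semicontinuous convex function $\varphi:\R\to[0,\infty]$ with $\varphi(1)=0$ whose effective domain $\dom\varphi:=\{\varphi<\infty\}$ has interior $]a,b[$, where $-\infty\le a<1<b\le\infty$. For $\bP\in\R^K_{>0}$, $\bQ\in\R^K$ and $A\subset\R^K$ we put
\[
D_\varphi(\bQ,\bP):=\sum_{k=1}^K p_k\,\varphi\Big(\frac{q_k}{p_k}\Big),
\qquad
D_\varphi(A,\bP):=\inf_{\bQ\in A}D_\varphi(\bQ,\bP),
\]
with $\inf\emptyset=\infty$. A set $\Omega$ is called \textit{regular} if $\intr(\Omega)\neq\emptyset$ and $\cl(\Omega)=\cl(\intr(\Omega))$.
\end{definition}

\vspace{0.2cm}\noindent
The divergence $D_\varphi(\cdot,\bP)$ is finite exactly on the box
\[
\cD:=\prod_{k=1}^K\,(p_k\cdot\dom\varphi).
\]
Its restriction to $\cD$ is continuous, since a lower semicontinuous convex function of one variable is continuous on its effective domain. In \cite{BS} generators are also assumed strictly convex near $1$, which we shall not need. As there, all constraint sets are Borel sets.

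\section{Construction principles and the key estimate}\label{sec:corner}

\noindent
The link between divergence and simulation is the following hypothesis \cite[Condition 7]{BS}. We write $\Pi$ for probability and $E$ for expectation.

\vspace{0.2cm}
\begin{condition}\label{cond}
With $M:=\sum_k p_k$, there is a real random variable $W$ such that $\Lambda(z):=\log E[e^{zW}]$ is finite near $0$ and
\begin{equation}\label{eq:leg}
M\varphi(t)=\sup_{z\in\R}\big(zt-\Lambda(z)\big),\qquad t\in\R .
\end{equation}
\end{condition}

\vspace{0.2cm}\noindent
Let $W_1,W_2,\ldots$ be i.i.d.\ copies of $W$. For each $n$, partition $\{1,\ldots,n\}$ into blocks $I_1^{(n)},\ldots,I_K^{(n)}$ whose sizes $n_k$ satisfy $n_k/n\to p_k/M$, and put
\begin{equation}\label{eq:xi}
\bxi_n=(\xi_{n,1},\ldots,\xi_{n,K}),\qquad \xi_{n,k}:=\frac1n\sum_{i\in I_k^{(n)}}W_i .
\end{equation}
The choice made in \cite{BS} is $n_k=\lfloor np_k/M\rfloor$ for $k<K$, with the remaining indices in the last block. All our lower bounds come from the next estimate, which has no moment assumption.

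\vspace{0.2cm}
\begin{proposition}\label{prop:key}
Let $S_n$ be the sum of $n$ i.i.d.\ copies of a real random variable $Y$, and let $0<r<\inf_{z\in\R}E[e^{zY}]$. Then there is an $\eta>0$ such that
\begin{equation}\label{eq:key}
\Pi\big[\,|S_n|<\varepsilon n\,\big]\;\ge\; r^n-e^{-\eta\varepsilon^2n^2}
\qquad\text{for all } n\ge1,\ \varepsilon>0 .
\end{equation}
\end{proposition}

\section{Bare simulation: deterministic minimization problems}\label{sec:det}

\noindent
Theorem 8 of \cite{BS} claims that, under Condition \ref{cond},
\begin{equation}\label{eq:lim}
-\lim_{n\to\infty}\frac1n\log\Pi\big[\bxi_n\in\Omega/M\big]=D_\varphi(\Omega,\bP)
\end{equation}
for every regular $\Omega\subset\R^K$ with $D_\varphi(\Omega,\bP)<\infty$. In the terminology of \cite{BS}, this makes $D_\varphi(\cdot,\bP)$ \textit{bare-simulation minimizable} on $\Omega$. We obtain the following, with no finiteness assumption.

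\vspace{0.2cm}
\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}, and let $\Omega\subset\R^K$ be a Borel set.\\
(a) One always has
\[
-D_\varphi(\intr(\Omega),\bP)\le\liminf_{n\to\infty}\frac1n\log\Pi\big[\bxi_n\in\Omega/M\big]
\le\limsup_{n\to\infty}\frac1n\log\Pi\big[\bxi_n\in\Omega/M\big]\le-D_\varphi(\cl(\Omega),\bP).
\]
In particular, \eqref{eq:lim} holds whenever
\begin{equation}\label{eq:star}
D_\varphi(\intr(\Omega),\bP)=D_\varphi(\cl(\Omega),\bP).
\end{equation}
(b) If $\dom\varphi$ is open, then \eqref{eq:star} and \eqref{eq:lim} hold for every regular $\Omega$.\\
(c) For arbitrary $\varphi$, they hold for every regular $\Omega\subset\cl(\cD)$, and more generally whenever
\begin{equation}\label{eq:rel}
\cl(\Omega)\cap\cD\;\subset\;\cl\big(\intr(\Omega)\cap\cD\big).
\end{equation}
\end{theorem}

\vspace{0.2cm}\noindent
The proof is given in Appendix \ref{app:A}. Part (b) covers every generator for which the printed statement is true:

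\vspace{0.2cm}
\begin{proposition}\label{prop:c1}
Assume Condition \ref{cond} with $\bP=(M/2,M/2)$, and take the blocks of \cite{BS}. If $\dom\varphi$ is not open, then there is a closed disc $\Omega\subset\R^2$ with $D_\varphi(\Omega,\bP)<\infty$ and $\Pi[\bxi_n\in\Omega/M]=0$ for all even $n$. So \eqref{eq:lim} fails for this regular set.
\end{proposition}

\vspace{0.2cm}
\begin{remark}
The proof in \cite[Appendix A]{BS} also goes through \eqref{eq:star}, which it derives from regularity by appealing to continuity of the divergence. But as a map from $\R^K$ to $[0,\infty]$, the divergence is continuous only if $\dom\varphi$ is open. Otherwise it jumps to $\infty$ at a face of $\cD$, and $\Omega$ may touch this face from outside. Theorem \ref{thm:main}(a) contains every instance in which the original argument is valid.
\end{remark}

\section{Bare simulation: statistical and simplex problems}\label{sec:stoch}

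\noindent
Now let $\bP$ be a probability vector with positive entries, so that $M=1$, and let $\Omega$ lie in the probability simplex $\Sx^K$. Let $X_1,X_2,\ldots$ be data with values in $\{d_1,\ldots,d_K\}$, independent of the $W_i$, whose empirical frequencies converge a.s.\ to $\bP$. Form $\bxi_n$ as in \eqref{eq:xi} from the blocks $I_k^{(n)}:=\{i\le n:X_i=d_k\}$, and normalize it to
\[
\bxi_n^w:=\bxi_n\Big/\sum_{k=1}^K\xi_{n,k}.
\]
If the denominator vanishes, $\bxi_n^w$ is given a value outside $\Sx^K$.

\vspace{0.2cm}
\begin{theorem}\label{thm:simplex}
Assume Condition \ref{cond}, and let the Borel set $\Omega\subset\Sx^K$ be regular in the relative topology. Unless $\dom\varphi=[a,b]$ with $0<a<b<\infty$, one has almost surely
\begin{equation}\label{eq:lim2}
-\lim_{n\to\infty}\frac1n\log\Pi\big[\bxi_n^w\in\Omega\,\big|\,X_1,\ldots,X_n\big]
=\inf_{\bQ\in\Omega}\,\inf_{m\ne0}D_\varphi(m\bQ,\bP).
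\end{equation}
In the excepted case, \eqref{eq:lim2} holds if the cone $\bigcup_{m\neq0}m\Omega$ satisfies \eqref{eq:star}. The same assertions hold, without conditioning, for deterministic blocks with $n_k/n\to p_k$.
\end{theorem}

\vspace{0.2cm}\noindent
The proof is given in Appendix \ref{app:B}. This is \cite[Theorem 12 and Remark 13(v),(vi)]{BS}, where no case is excepted. The exception cannot be dropped:

\vspace{0.2cm}
\begin{proposition}\label{prop:c2}
Suppose that $\varphi$ satisfies Condition \ref{cond} with $M=1$, and that $\dom\varphi=[a,b]$ with $0<a<b<\infty$. Then there are a $\bP\in\Sx^2$ with positive entries, a deterministic data sequence with limiting frequencies $\bP$, and a nondegenerate closed segment $\Omega\subset\Sx^2$ such that $D_\varphi(\Omega,\bP)<\infty$ and $\Pi[\bxi_n^w\in\Omega]=0$ for all $n$. So \eqref{eq:lim2} fails.
\end{proposition}

\section{Explicit cases}\label{sec:cases}

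\noindent
The solved cases of \cite[Section XII]{BS} fall into three groups.

\subsection{Open domain}
This group contains the power divergences of order $\gamma\le0$ and $\gamma\ge2$, and Cases 8 and 10 of \cite{BS}. Theorems 8 and 12 of \cite{BS} both hold as printed.

\subsection{Domain containing an endpoint, but not two positive ones}
This group contains the power divergences of order $\gamma\in\,]0,1]$, and Cases 6b and 7 of \cite{BS}; in particular the Hellinger, Kullback-Leibler and Jensen-Shannon divergences. Theorem 12 holds as printed, while Theorem 8 needs a further condition. For the three divergences just named, $\Omega\subset\R^K_{\ge0}$ suffices by Theorem \ref{thm:main}(c).

For a concrete failure take $\varphi(t)=t\log t+1-t$, for which $W$ is Poisson with mean $1$, and $\bP=(\frac12,\frac12)$. Let $\Omega$ be the closed unit disc centred at $(-1,\sqrt2)$. It meets $\R^2_{\ge0}$ only in $(0,\sqrt2)$, where the divergence is finite. But $\bxi_n$ has nonnegative rational coordinates, so it never hits $\Omega$.

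\subsection{Two-point weights}
In Case 9 of \cite{BS} the weight $W$ takes two values $z_1<1<z_2$, and $\dom\varphi=[z_1,z_2]$. Theorem 8 needs a further condition, and Theorem 12 holds as printed if and only if $z_1\le0$.

\section{Concluding Remarks}

\noindent
The representation \eqref{eq:leg} says that $E[e^{z(W-t)}]\ge e^{-M\varphi(t)}$ for \textit{every} $z$. The classical lower bound singles out one $z$, and must then deal with the cases in which no suitable one exists. A Gaussian test function uses the inequality for all $z$ at once, with the current position of the walk selecting the value. For this reason Proposition \ref{prop:key} needs neither smoothness nor steepness of $\Lambda$, and it applies to boundary points of $\dom\varphi$ just as to interior ones.

\appendices

\section{Proofs --- Part 1}\label{app:A}

\noindent
\textbf{Proof of Proposition \ref{prop:key}.}
Put $\rho:=\inf_zE[e^{zY}]>r$. We first claim that for some $\eta>0$
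\begin{equation}\label{eq:damp}
E\big[e^{zY-\eta Y^2}\big]\ge r\qquad\text{for all }z\in\R .
\end{equation}
Otherwise there are real $z_j$ with $E[e^{z_jY-Y^2/j}]<r$ for all $j\ge1$, and along a subsequence $z_j\to z\in[-\infty,\infty]$. If $z$ is finite, Fatou's lemma gives $\rho\le E[e^{zY}]\le r$. If $z=\infty$, it gives $Y\le0$ a.s.\ and $\Pi[Y=0]\le r$, whence $\rho\le\lim_{u\to\infty}E[e^{uY}]=\Pi[Y=0]\le r$. The case $z=-\infty$ is symmetric. Each case contradicts $r<\rho$.

By \eqref{eq:damp} with $z=-2\eta s$, we have $E[e^{-\eta(s+Y)^2}]\ge r\,e^{-\eta s^2}$ for every $s\in\R$. Conditioning on $S_{n-1}$ gives $E[e^{-\eta S_n^2}]\ge r\,E[e^{-\eta S_{n-1}^2}]$, where $S_0:=0$. Therefore
\[
r^n\;\le\;E\big[e^{-\eta S_n^2}\big]\;\le\;\Pi\big[\,|S_n|<\varepsilon n\,\big]+e^{-\eta\varepsilon^2n^2}.
\qquad\blacksquare
\]

\vspace{0.2cm}\noindent
\textbf{Proof of Theorem \ref{thm:main}.}
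Replacing $(\varphi,\bP,\Omega)$ by $(M\varphi,\bP/M,\Omega/M)$ changes neither the hypotheses nor the infima, so we assume $M=1$. We abbreviate $D(\cdot):=D_\varphi(\cdot,\bP)$.

\vspace{0.1cm}\noindent
\textit{(a), lower bound.} Let $\bQ\in\intr(\Omega)$ with $D(\bQ)<\infty$. Put $t_k:=q_k/p_k$, and let $\overline W_{n,k}$ be the average of the $W_i$ over the $k$-th block. Since $\xi_{n,k}=(n_k/n)\overline W_{n,k}$ and $n_k/n\to p_k$, there is an $\varepsilon>0$ such that, for all large $n$, the $K$ independent events $\{|\overline W_{n,k}-t_k|<\varepsilon\}$ together imply $\bxi_n\in\Omega$. By \eqref{eq:leg}, $\inf_zE[e^{z(W-t_k)}]=e^{-\varphi(t_k)}$. So if $0<r_k<e^{-\varphi(t_k)}$, Proposition \ref{prop:key} with $Y=W-t_k$ shows that the $k$-th event has probability at least $r_k^{n_k}/2$ for large $n$. Hence
\[
\liminf_{n\to\infty}\frac1n\log\Pi[\bxi_n\in\Omega]\;\ge\;\sum_{k=1}^Kp_k\log r_k .
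\]
As $r_k\uparrow e^{-\varphi(t_k)}$, the right-hand side tends to $-D(\bQ)$. Now take the supremum over $\bQ$.

\vspace{0.1cm}\noindent
\textit{(a), upper bound.} For $\bz\in\R^K$ with all $\Lambda(z_k)$ finite, put
\[
\ell_\bz(\bQ):=\sum_{k=1}^K\big(z_kq_k-p_k\Lambda(z_k)\big),
\]
so that $D=\sup_\bz\ell_\bz$ by \eqref{eq:leg}. Fix a real $c<D(\cl(\Omega))$. The open sets $H_\bz:=\{\ell_\bz>c\}$ then cover $\cl(\Omega)$, and finitely many of them suffice. Indeed, if $\delta>0$ is small and $\mathbf{e}_k$ is the $k$-th unit vector, the $2K$ sets $H_{\pm\delta\mathbf{e}_k}$ cover everything outside a compact box, and the part of $\cl(\Omega)$ inside this box is compact. For each fixed $\bz$, Markov's inequality gives
\[
\Pi[\bxi_n\in H_\bz]\;\le\;e^{-nc}\,E\big[e^{n\ell_\bz(\bxi_n)}\big]
=\exp\Big(-nc+\sum_{k=1}^K(n_k-np_k)\Lambda(z_k)\Big)=e^{-nc+o(n)} .
\]
Summing over the finite cover yields $\limsup_n\frac1n\log\Pi[\bxi_n\in\Omega]\le-c$. Let $c\uparrow D(\cl(\Omega))$.

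Since $D(\cl(\Omega))\le D(\Omega)\le D(\intr(\Omega))$, the two bounds and \eqref{eq:star} give \eqref{eq:lim}.

\vspace{0.1cm}\noindent
\textit{(b) and (c).} As $D$ is continuous on $\cD$ and infinite elsewhere, \eqref{eq:rel} implies \eqref{eq:star}. If $\Omega$ is regular, each point of $\cl(\Omega)\cap\cD$ is a limit of points of $\intr(\Omega)$. These eventually lie in $\cD$ if $\cD$ is open. They all lie in $\cD$ if $\Omega\subset\cl(\cD)$, because $\intr(\cl(\cD))\subset\cD$ for the box $\cD$. In both cases \eqref{eq:rel} holds. \hfill$\blacksquare$

\section{Proofs --- Part 2}\label{app:B}

\noindent
\textbf{Proof of Theorem \ref{thm:simplex}.}
Fix a data sequence whose frequencies converge to $\bP$. Conditionally on its first $n$ terms, $\bxi_n$ has the law of \eqref{eq:xi} with deterministic blocks, so it suffices to treat these. The cone $C:=\bigcup_{m\ne0}m\Omega$ is the preimage of $\Omega$ under the map $\mathbf{x}\mapsto\mathbf{x}/\sum_kx_k$, which is continuous on $\{\sum_kx_k\ne0\}$. Thus $C$ is a Borel set and $\{\bxi_n^w\in\Omega\}=\{\bxi_n\in C\}$. With $D(\cdot):=D_\varphi(\cdot,\bP)$, the right-hand side of \eqref{eq:lim2} is $D(C)$. By Theorem \ref{thm:main}(a), it only remains to verify \eqref{eq:star} for $C$ outside the excepted case.

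Let $U$ consist of the points of the relative interior of $\Omega$ which have positive coordinates. By regularity, $U$ is nonempty and dense in $\cl(\Omega)$. It is open in the hyperplane $\{\sum_kx_k=1\}$, so $mU\subset\intr(C)$ for $m\neq0$. Since $\cl(\Omega)$ is compact, every point of $\cl(C)$ has the form $m\bQ$ with $m\in\R$ and $\bQ\in\cl(\Omega)$. We must show that $D(\intr(C))\le D(m\bQ)$ whenever the latter is finite.

\vspace{0.1cm}\noindent
\textit{Case $m\le0$.} As $\varphi$ is nonincreasing on $]-\infty,1]$, we have $\varphi(0)\le D(m\bQ)<\infty$, and so $[0,1]\subset\dom\varphi$. For any $\bQ'\in U$ we get $D(\intr(C))\le\lim_{m'\downarrow0}D(m'\bQ')=\varphi(0)\le D(m\bQ)$.

\vspace{0.1cm}\noindent
\textit{Case $m>0$.} The numbers $t_k:=mq_k/p_k$ lie in the interval $J:=\dom\varphi\cap[0,\infty[$. By assumption, at most one endpoint of $J$ is both positive and contained in $J$. Take $\lambda$ close to $1$, with $\lambda<1$ if $b\in J$ and $\lambda>1$ otherwise. Then every $\lambda t_k$ is interior to $J$ relative to $[0,\infty[$. Hence $\lambda m\bQ'\in\cD$ for all $\bQ'\in\Sx^K$ near $\bQ$. Letting $\bQ'\to\bQ$ within $U$, continuity of $D$ on $\cD$ gives $D(\intr(C))\le D(\lambda m\bQ)$. Finally let $\lambda\to1$. \hfill$\blacksquare$

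\section{Proofs --- Part 3}\label{app:C}

\noindent
Both counterexamples use the fact that $a\le W\le b$ a.s. To see this, let $F$ be a closed half-line on which $\varphi=\infty$, and apply Theorem \ref{thm:main}(a) with $K=1$ and $\Omega=MF$. Since $\Pi[W\in F]^n\le\Pi[\frac1n\sum_{i\le n}W_i\in F]$, it gives $\Pi[W\in F]=0$.

\vspace{0.2cm}\noindent
\textbf{Proof of Proposition \ref{prop:c1}.}
As before we may take $M=1$. Suppose that $a\in\dom\varphi$; the case $b\in\dom\varphi$ is symmetric. The laws of the variables $\xi_{n,2}$ have only countably many atoms altogether, so some $y\in\,]a/2,b/2[$ is an atom of none of them. Let $\Omega$ be the closed unit disc centred at $(a/2-1,y)$. It contains $(a/2,y)$, where the divergence is $(\varphi(a)+\varphi(2y))/2<\infty$. For even $n$ we have $\xi_{n,1}\ge a/2$ a.s., and $(a/2,y)$ is the only point of $\Omega$ with first coordinate at least $a/2$. Hence $\Pi[\bxi_n\in\Omega]\le\Pi[\xi_{n,2}=y]=0$. \hfill$\blacksquare$

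\vspace{0.2cm}\noindent
\textbf{Proof of Proposition \ref{prop:c2}.}
As $a<1<b$, there is a $\bP\in\Sx^2$ with positive entries and $p_1a+p_2b=1$. The segment $\Omega:=\{\bQ\in\Sx^2:q_1\le p_1a\}$ contains $(p_1a,p_2b)$, where the divergence is $p_1\varphi(a)+p_2\varphi(b)<\infty$. Choose the data so that $n_1=\lfloor np_1\rfloor+1$ for all $n\ge1$. This is possible because that sequence starts at $1$ and has increments $0$ or $1$. Then $n_1>np_1$ and $n_2<np_2$, so a.s.\ $\xi_{n,1}>p_1a$ and $0\le\xi_{n,2}<p_2b$. The first coordinate of $\bxi_n^w$ therefore exceeds $p_1a/(p_1a+p_2b)=p_1a$, and $\bxi_n^w\notin\Omega$. \hfill$\blacksquare$

\end{document}
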